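\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\vv}{\varphi}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf A short solution of the inverse spectral problem

for the matrix quadratic differential pencil}
\end{center}
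\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We give short proofs of Bondarenko's theorems on the spectral data of a quadratic
matrix Sturm--Liouville pencil and on the unique solvability of the main equation of its inverse problem.
The first proof rests on one estimate near the real axis, the second on Liouville's theorem.
We also show that an additional term of finite rank makes the main equation uniquely solvable at every
point of the interval. The pencil is thus recovered in a single step.

\vspace{1cm}

{\large\bf 1. Introduction}

\bigskip

The subject of this paper is the pencil $L$ defined by
\begin{gather}
\ell Y := Y''+(\rho^2 I+2i\rho Q_1(x)+Q_0(x))Y=0,\quad x\in(0,\pi), \label{eqv}\\
U(Y):=Y'(0)+(i\rho h_1+h_0)Y(0)=0,\quad V(Y):=Y'(\pi)+(i\rho H_1+H_0)Y(\pi)=0. \notag
\end{gather}
All coefficients are $m\times m$ matrices, $Q_1$ is absolutely continuous on $[0,\pi]$, and $Q_0$ is integrable.
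Throughout, $Q_1(x),h_1,H_1$ are anti-Hermitian and $Q_0(x),h_0,H_0$ are Hermitian.
In particular, $I\pm h_1$ and $I\pm H_1$ are invertible.

Inverse spectral problems for scalar pencils go back to Gasymov and Guseinov \cite{GG81}.
Hryniv and Pronska \cite{HP12} solve them under a positivity assumption by passing to a Dirac system,
while the papers \cite{BY12,BG21} use the method of spectral mappings \cite{FY01}.
For matrix pencils, uniqueness was proved in \cite{B13}, and the half-line was treated in \cite{BF14}.
The constructive solution on a finite interval is due to Bondarenko \cite{B16}, and we know of no other
proof of her results. Our aim is to obtain them, in the same generality, by simpler arguments.

Define matrix solutions $\vv,S,\Phi$ of \eqref{eqv} by
$$
\vv(0,\rho)=S'(0,\rho)=U(\Phi)=I,\qquad U(\vv)=S(0,\rho)=V(\Phi)=0.
$$
The \emph{Weyl matrix} is $M(\rho):=\Phi(0,\rho)$, so that $\Phi=S+\vv M$.
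The eigenvalues of $L$ are the zeros of $\det V(\vv)$, and their multiplicities are the orders of these zeros.
Let $P_\pm'=\pm Q_1P_\pm$, $P_\pm(0)=I$, and put
$$
\kappa:=(I+h_1)(I-h_1)^{-1},\qquad A:=P_-^{-1}(\pi)(I+H_1)^{-1}(I-H_1)P_+(\pi)\kappa .
$$
The matrices $P_\pm(x)$, $\kappa$, $A$ are unitary. Write the eigenvalues of $A$ as $e^{2\pi i\om_q}$, where
$\om_q\in[0,1)$, $q=\overline{1,m}$. Let $J_q:=\{s\colon\om_s=\om_q\}$, and let $E_q$ be the orthogonal
projection onto $\ker(A-e^{2\pi i\om_q}I)$. In \cite{B16}, $E_q$ is written as $W^\dagger I_qW$.

\begin{thm}[{\cite[Theorem 1]{B16}}]\label{thm:SD}
The eigenvalues of $L$ are exactly the poles of $M$. Repeated according to multiplicity, they can be
listed as $\rho_{nq}$, $n\in\{\pm0,\pm1,\pm2,\dots\}$, $q=\overline{1,m}$, so that

(i) $\rho_{nq}=n+\om_q+O(n^{-1})$ as $|n|\to\infty$.

\noindent Moreover, there is $N$ such that for $|n|\ge N$:

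(ii) $\rho_{nq}$ is real;

(iii) $\rho_{nq}$ is a simple pole of $M$, the residue $\al_{nq}$ of $M$ at this pole is $O(n^{-1})$,
and $\rank\al_{nq}$ equals the multiplicity $m_{nq}$ of $\rho_{nq}$;

(iv) $\displaystyle\sum_{s\in J_q}\frac{\al_{ns}}{m_{ns}}=\frac1{\pi n}(I-h_1)^{-1}E_q(I+h_1)^{-1}+O(n^{-2})$.
\end{thm}

Finitely many poles may be nonreal or multiple. The \emph{spectral data} consist of all the poles of $M$
and the principal parts of $M$ at them.

\medskip
{\bf Inverse Problem 1.} Find $Q_s,h_s,H_s$, $s=0,1$, from the spectral data of $L$.
\medskip

In \cite{B16}, $L$ is compared with a known model pencil $\tilde L$, and this problem is reduced to the
\emph{main equation} $z(x)(I+\tilde R(x))=\tilde\psi(x)$ in a Banach space. Define $\Omega$ and $\Lambda$ by
\begin{equation}\label{Omega}
\Omega(x)+i\Lambda(x)=P_-(x)\tilde P_-^{-1}(x)=:T(x),\qquad \Omega(x)-i\Lambda(x)=P_+(x)\tilde P_+^{-1}(x).
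\end{equation}
The central result of \cite{B16} is that the main equation is uniquely solvable wherever $\det\Omega(x)\ne0$.
It is our Theorem~\ref{thm:main}. The restriction on $x$ is a real one.

\medskip
{\bf Example.} Take $m=1$, $Q_1=-i$, $Q_0=1$, and let all the other coefficients of $L$ and $\tilde L$ vanish.
Then $A=\tilde A=1$, so the model is admissible in the sense of Section 3.
But $\Omega(x)=\cos x$, and uniqueness fails at $x=\pi/2$.
\medskip

For this reason, the pencil is recovered in \cite{B16} on successive subintervals, with a new model on each
of them. The scalar papers \cite{BY12,BG21} also resort to steps when $\Omega$ vanishes.

We simplify the argument of \cite{B16} in three places.
\begin{enumerate}
\item Reality of the eigenvalues, simplicity of the poles and the bound for the residues follow from one
inequality (Lemma~\ref{lem:strip}). It replaces the asymptotics of the Gram matrix of $\vv$, the
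quadratic form argument and the analysis of Jordan chains.
\item Liouville's theorem gives all solutions of the main equation (Lemma~\ref{lem:key}).
We need no second operator $R(x)$, no composition identity in two spectral variables, no estimates for
differences of the kernel, and no separate treatment of multiple poles.
\item Unlike $\Omega(x)$, the matrix $T(x)$ is always invertible. Normalizing the unknown by $T$ gives an
equation that is uniquely solvable for all $x$ (Theorem~\ref{thm:all}), so the steps disappear.
\end{enumerate}

The Banach space, the operator $\tilde R$, the model pencil and the comparison argument for (i) and (iv)
come from \cite{B16}. The matrix $\cP$ of Section 4 is the standard tool of the method of spectral
mappings \cite{FY01}. The unitary matrix in Lemma~\ref{lem:strip} is a version of Atkinson's matrix Pr\"ufer
transformation \cite[Chapter 10]{Atk64}, and Lemma~\ref{lem:key} adapts the usual uniqueness argument for
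Riemann--Hilbert problems (see, e.g., \cite{BC84}). Fixing a normalization at infinity and finding the gauge
factor afterwards is familiar for scalar pencils \cite{SS96,HP12}, and a scalar form of our functional $\la$
is used in \cite{BG21} to compute $\Omega$. We have not met equation \eqref{new} in the literature.

\textit{Section 2} contains the proof of Theorem~\ref{thm:SD}. In \textit{Section 3} we construct the operator
$\tilde R$, in \textit{Section 4} we solve the main equation, and in \textit{Section 5} we recover the
coefficients. No result of the cited papers on pencils is used in the proofs.

\medskip
{\bf Notation.} We write $\rho=\sigma+i\tau$ and $Z:=\{n+\om_q\colon n\in\mathbb Z,\ q=\overline{1,m}\}$.
Vectors carry the Euclidean norm and matrices the operator norm. The letter $C$ stands for various constants,
$\dagger$ for the conjugate transpose, and a tilde marks objects belonging to $\tilde L$.
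Put $Y^*(x,\rho):=Y^\dagger(x,\bar\rho)$. For two solutions of \eqref{eqv}, the Wronskian
$\langle Y_1^*,Y_2\rangle:={Y_1^*}'Y_2-Y_1^*Y_2'$ is independent of $x$, and
\begin{equation}\label{wron}
\langle Y_1^*,Y_2\rangle=U(Y_1)^*Y_2(0)-Y_1^*(0)U(Y_2)=V(Y_1)^*Y_2(\pi)-Y_1^*(\pi)V(Y_2).
\end{equation}

\bigskip

{\large\bf 2. Properties of eigenvalues and weight matrices}

\bigskip

Let $\chi(x,\rho)$ be the solution of \eqref{eqv} with $V(\chi)=0$ and
$$
\chi(\pi,\rho)=P_-(\pi)A+P_+(\pi)\kappa=2(I+H_1)^{-1}P_+(\pi)\kappa .
$$
This value is invertible and independent of $\rho$. Put $\Delta(\rho):=U(\chi)$. Then $\Phi=\chi\Delta^{-1}$, whence
\begin{equation}\label{MDelta}
M=\chi(0,\rho)\Delta^{-1},\qquad \Delta^{-1}=\chi(\pi)^{-1}\bigl(S(\pi,\rho)+\vv(\pi,\rho)M\bigr).
\end{equation}
Let $\chi_1$ be the solution with $\chi_1(\pi)=0$, $\chi_1'(\pi)=I$. The fundamental systems $(\vv,S)$ and
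$(\chi,\chi_1)$ have Wronski determinants independent of $x$ and $\rho$. Computing the determinant of the
boundary forms $U,V$ in both systems, we see that $\det\Delta$ is a nonzero constant multiple of $\det V(\vv)$.

The following asymptotics are known \cite{B13}. We include a short proof.

\begin{lem}\label{lem:asympt}
For $\nu=0,1$ and $|\rho|\ge1$, uniformly in $x\in[0,\pi]$,
\begin{align*}
\vv^{(\nu)}&=\tfrac12(i\rho)^\nu e^{i\rho x}P_-(x)(I-h_1)+\tfrac12(-i\rho)^\nu e^{-i\rho x}P_+(x)(I+h_1)
+O(\rho^{\nu-1}e^{|\tau|x}),\\
\chi^{(\nu)}&=(i\rho)^\nu e^{i\rho(x-\pi)}P_-(x)A+(-i\rho)^\nu e^{-i\rho(x-\pi)}P_+(x)\kappa
+O(\rho^{\nu-1}e^{|\tau|(\pi-x)}).
\end{align*}
\end{lem}

\begin{proof}
Let $(Y,x_0)$ be $(\vv,0)$ or $(\chi,\pi)$, let $F$ be the explicit part of the formula for $\nu=0$, and put
$\eta:=Y-F$. The initial conditions and the definition of $A$ give $\eta(x_0)=0$ and $\eta'(x_0)=O(1)$.
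Since $\ell(e^{\mp i\rho x}P_\pm)=e^{\mp i\rho x}(P_\pm''+Q_0P_\pm)$, the function
$e^{-|\tau||x-x_0|}\ell F$ is bounded in $L_1(0,\pi)$ uniformly in $\rho$. By variation of constants,
$$
\eta(x)=\frac{\sin\rho(x-x_0)}{\rho}\,\eta'(x_0)-\int_{x_0}^x\frac{\sin\rho(x-t)}{\rho}
\bigl((2i\rho Q_1+Q_0)\eta+\ell F\bigr)(t)\,dt .
$$
Gronwall's inequality gives $\eta=O(\rho^{-1}e^{|\tau||x-x_0|})$. Differentiating the same formula, we then get
$\eta'=O(e^{|\tau||x-x_0|})$.
\end{proof}

\begin{lem}\label{lem:strip}
If $|\sigma|$ is large enough and $0<|\tau|\le1$, then $\Delta(\rho)$ is invertible and
$$
\|\Delta^{-1}(\rho)\|\le\frac{C}{|\sigma|\,|\tau|}.
$$
\end{lem}

\begin{proof}
Put $y_0:=\chi(0,\rho)$, $y_1:=(\chi'(0,\rho)+h_0y_0)/(i\rho)$, $a:=y_0+y_1$ and $b:=\kappa^{-1}(y_0-y_1)$. Then
$$
\Delta=i\rho(y_1+h_1y_0)=\tfrac{i\rho}{2}(I+h_1)(a-b).
$$
For $|\tau|\le2$, Lemma~\ref{lem:asympt} gives $a=2e^{-i\pi\rho}A+O(\rho^{-1})$ and $b=2e^{i\pi\rho}I+O(\rho^{-1})$.
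Hence, for large $|\sigma|$, the matrix $K(\rho):=e^{2\pi i\rho}ab^{-1}$ is holomorphic in this strip and
equals $A+O(\rho^{-1})$. By Cauchy's estimate,
$$
\|K(\rho)-K(\sigma)\|\le C|\tau|/|\sigma|,\qquad |\tau|\le1 .
$$
For real $\rho$, the relation $\langle\chi^*,\chi\rangle=0$ shows that $y_0^\dagger y_1$ is anti-Hermitian.
Thus $a^\dagger a=b^\dagger b$, and $K(\sigma)$ is unitary. So for every unit vector $v$, for $|\tau|\le1$ and large $|\sigma|$,
$$
\|(K(\rho)-e^{2\pi i\rho}I)v\|\ge|1-e^{-2\pi\tau}|-C|\tau|/|\sigma|\ge|\tau|/2 .
$$
It remains to note that $a-b=(K-e^{2\pi i\rho}I)e^{-2\pi i\rho}b$ and that $b^{-1}$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SD}]
By Lemma~\ref{lem:asympt},
$$
\Delta=\Delta_0+O(e^{\pi|\tau|}),\qquad \Delta_0:=i\rho(I+h_1)(e^{-i\pi\rho}A-e^{i\pi\rho}I).
$$
Diagonalizing $A$, we find
$$
\|\Delta_0^{-1}\|\le\frac{Ce^{-\pi|\tau|}}{|\rho|\,\mu(\rho)},\qquad \mu(\rho):=\min\{1,\dist(\rho,Z)\}.
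$$
So there is $C_0$ such that all the matrices $\Delta_0+t(\Delta-\Delta_0)$, $0\le t\le1$, are invertible when
$|\rho|\mu(\rho)\ge C_0$. In particular, every large eigenvalue lies within $2C_0/|\zeta|$ of a point $\zeta\in Z$.
By the argument principle, $\det\Delta$ and $\det\Delta_0$ have equally many zeros inside the circles
$|\rho-\zeta|=2C_0/|\zeta|$ for large $|\zeta|$. The same holds inside large circles centered at $0$ that keep a fixed
distance from $Z$. The zeros of $\det\Delta_0$ are the numbers $n+\om_q$, $n\in\mathbb Z$, together with $m$ more
zeros at the origin, which account for the double index $\pm0$. This proves (i).

By \eqref{MDelta}, $M$ and $\Delta^{-1}$ have the same poles, of the same orders, and at a simple pole their residues
have the same rank. Thus the poles of $M$ are the eigenvalues.

By (i) and Lemma~\ref{lem:strip}, a large eigenvalue $s$ is real, and $\|M(s+i\tau)\|\le C/|s\tau|$ for
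$0<|\tau|\le1$. Hence the pole at $s$ is simple and its residue is $O(s^{-1})$.
Near $s$, take the local Smith form $\Delta=F_1\diag((\rho-s)^{k_j})F_2$, where $F_1,F_2$ are holomorphic and
invertible and $k_j\ge0$ (see, e.g., \cite{GS71}). Since the pole is simple, all $k_j\le1$.
So the rank of the residue is $\sum k_j$, which is the order of the zero of $\det\Delta$. This proves (ii) and (iii).

Finally, fix $\de>0$. For large $|\rho|$ with $\dist(\rho,Z)\ge\de$ we have
$\Delta^{-1}=\Delta_0^{-1}+O(\rho^{-2}e^{-\pi|\tau|})$. Therefore
\begin{equation}\label{estPhi}
\Phi^{(\nu)}(x,\rho)=O(\rho^{\nu-1}e^{-|\tau|x}),\quad\nu=0,1,\qquad M(\rho)=M_0(\rho)+O(\rho^{-2}),
\end{equation}
where $M_0:=(e^{-i\pi\rho}A+e^{i\pi\rho}\kappa)\Delta_0^{-1}$. As $I+\kappa=2(I-h_1)^{-1}$,
\begin{equation}\label{M0}
M_0(\rho)=\frac1{i\rho}\Bigl[I+2(I-h_1)^{-1}(e^{-2\pi i\rho}A-I)^{-1}\Bigr](I+h_1)^{-1}.
\end{equation}
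The residue of $M_0$ at $\zeta=n+\om_q\neq0$ is $(\pi\zeta)^{-1}(I-h_1)^{-1}E_q(I+h_1)^{-1}$.
Integrating $M-M_0$ over the circle $|\rho-\zeta|=\de$ with a small $\de$, we obtain (iv).
\end{proof}

\bigskip

{\large\bf 3. Construction of the operator in a Banach space}

\bigskip

Let $\tilde L$ be any pencil of the same class that is \emph{admissible}, that is,
$$
\tilde h_1=h_1,\qquad\tilde A=A .
$$
This is the assumption on the model made in \cite{B16}. It gives $\tilde M_0=M_0$, so
$\hat M:=M-\tilde M=O(\rho^{-2})$ wherever \eqref{estPhi} applies.
In Sections 3 and 4 we fix $x\in[0,\pi]$ and usually omit it.

Choose $\de\in(0,1/4)$ and $r>1$ so that the closed discs of radius $2\de$ about the points of $Z$ are disjoint
and miss the annuli $\bigl||\rho|-r-j\bigr|\le\de$, $j=0,1,\dots$. This is possible because $Z$ is $1$-periodic.
Increasing $r$ by an integer, we may assume the following for both pencils in the region $|\rho|\ge r-\de$:
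the estimates \eqref{estPhi} apply, and all eigenvalues lie within $\de/2$ of $Z$ and satisfy (ii) and (iii).

Let $\DD_0$ be the disc $|\rho|\le r$. Let $\DD_k$, $k=\pm1,\pm2,\dots$, be the closed discs of radius $\de$ about
the points of $Z\setminus\DD_0$, in their natural order. Let $G_k$ be the set of eigenvalues of $L$ and $\tilde L$
in $\DD_k$, and put
$$
\cG:=\{\rho\colon\dist(\rho,\DD_k)\ge\de\ \text{for all }k\}.
$$
The complement of $\cG$ is a union of discs whose boundaries lie in $\cG$. By the maximum principle,
an entire function that is bounded on $\cG$ is bounded everywhere, and hence constant.

For an eigenvalue $s$, let $p(s)$ be the larger of its orders as a pole of $M$ and of $\tilde M$.
Thus $p(s)=1$ outside $\DD_0$. Consider families $\beta$ that assign to each $s$ a polynomial in $\theta-s$ of degree
less than $p(s)$, with coefficients that are rows of length $m$. Near $s$ we denote this polynomial by $\beta(\theta)$.
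Let $\|\beta\|_0$ be the largest norm of a coefficient at the points of $G_0$. For $k\ne0$, fix $s_k\in G_k$ and put
$$
\varepsilon_k:=\max_{s\in G_k}|s-s_k|=O(k^{-1}),\qquad
\|\beta\|_k:=\max\Bigl\{\|\beta(s_k)\|,\ \varepsilon_k^{-1}\max_{s\in G_k}\|\beta(s)-\beta(s_k)\|\Bigr\},
$$
omitting the second entry if $\varepsilon_k=0$. The Banach space $\cB$ consists of the families with
$\|\beta\|:=\sup_k\|\beta\|_k<\infty$. Matrix-valued families are treated row by row.

The Taylor polynomials of an entire function $f$ form a family $[f]$. By Cauchy's estimates,
$\|[f]\|\le C\sup_k\max_{\DD_k}\|f\|$. In particular, the rows of
$$
\psi(x):=[\vv(x,\cdot)],\qquad\tilde\psi(x):=[\tilde\vv(x,\cdot)]
$$
belong to $\cB$. If $\beta=[f]$, then $(\beta-f)\hat M$ is holomorphic near each eigenvalue.

Introduce the block column and the block row
$$
\by(\rho):=\begin{pmatrix}\vv\\ \vv'\end{pmatrix},\qquad \bw(\rho):=(-{\vv^*}',\ \vv^*).
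$$
By \eqref{wron}, $\tilde\bw(\rho)\tilde\by(\rho)=0$. So the kernel
$$
\tilde D(\rho,\theta):=\frac{\langle\tilde\vv^*(x,\theta),\tilde\vv(x,\rho)\rangle}{\rho-\theta}
=-\frac{\tilde\bw(\theta)\tilde\by(\rho)}{\rho-\theta}
$$
is entire in both variables. Write $\Res_{G_k}$ for the sum of the residues in $\theta$ at the points of $G_k$.
For $\beta\in\cB$ define
\begin{gather*}
f_\beta(\rho):=\sum_k\Res_{G_k}\beta(\theta)\hat M(\theta)\tilde D(\rho,\theta),\qquad
\la(\beta):=\sum_k\Res_{G_k}\beta(\theta)\hat M(\theta)\tilde\vv^*(x,\theta),\\
\Pi_\beta(\rho):=\sum_k\Res_{G_k}\frac{\beta(\theta)\hat M(\theta)\tilde\bw(\theta)}{\rho-\theta}.
\end{gather*}
Thus $\Pi_\beta$ is the sum of the principal parts of $\beta\hat M\tilde\bw$, and $f_\beta=-\Pi_\beta\tilde\by$.
The operator of the main equation, written to the right of its argument, is
$$
\beta\tilde R(x):=[f_\beta].
$$

\begin{remark}
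Up to an equivalent norm, these are the space and the operator of \cite[Sections 4 and 6]{B16}, with one
difference of convention. There, finitely many eigenvalues common to both pencils may carry two polynomials,
$\beta^0$ for $M$ and $\beta^1$ for $\tilde M$. Our proofs cover that convention verbatim if $\beta\hat M$ is read as
$\beta^0M-\beta^1\tilde M$ at these points.
\end{remark}

\begin{lem}\label{lem:R}
The three series converge, $f_\beta$ is entire, and $\Pi_\beta$ is meromorphic with the same principal parts as
$\beta\hat M\tilde\bw$. The map $\la$ is bounded, the operator $\tilde R$ is compact on $\cB$, and
\begin{equation}\label{Pi}
\Pi_\beta(\rho)=\bigl(o(1),\ \rho^{-1}(\la(\beta)+o(1))\bigr),\qquad\rho\to\infty,\quad\rho\in\cG .
\end{equation}
\end{lem}

\begin{proof}
For every function $g$ holomorphic on $\DD_k$,
\begin{equation}\label{res}
\Bigl\|\Res_{G_k}\beta\hat Mg\Bigr\|\le\frac{C\|\beta\|}{(1+|k|)^2}\max_{\DD_k}\|g\|.
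\end{equation}
For $k=0$ this follows from Cauchy's estimates. For $k\ne0$, split $\beta$ into $\beta(s_k)$ and $\beta-\beta(s_k)$.
The first part gives an integral over $\partial\DD_k$, where $\hat M=O(k^{-2})$. The second gives at most $2m$ terms.
Each of them contains a factor $\beta(s)-\beta(s_k)=O(\|\beta\|/k)$ and a residue of $\hat M$, which is $O(1/k)$ by (iii).

Let $\Pi^j=(\Pi^j_1,\Pi^j_2)$, $\la^j$ and $f^j$ be the parts of the three series with $|k|\ge j$.
On $\DD_k$ we have $\tilde\vv^*=O(1)$ and ${\tilde\vv^*}{}'=O(1+|k|)$. So \eqref{res} gives
$\|\la^j\|\le C\|\beta\|/(1+j)$. Using \eqref{res} and the identity
$\frac{\rho}{\rho-\theta}=1+\frac{\theta}{\rho-\theta}$, we get for $\rho\in\cG$
\begin{equation}\label{tail}
\|\Pi^j_1\|+\|\rho\Pi^j_2-\la^j\|\le C\|\beta\|\sum_{|k|\ge j}\frac1{(1+|k|)\dist(\rho,\DD_k)}
\le\frac{C\|\beta\|}{\sqrt{1+j}} .
\end{equation}
The last step is the Cauchy--Schwarz inequality, since $\sum_k\dist(\rho,\DD_k)^{-2}\le C$ on $\cG$.
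Each term of the middle sum tends to zero as $\rho\to\infty$, so \eqref{Pi} follows.
The maximum principle in the discs $|\rho|\le r+1,\ r+2,\dots$ gives the assertions on $\Pi_\beta$ and $f_\beta$.

On $\partial\cG$ the functions $\tilde\vv$ and $\tilde\vv'/\rho$ are bounded. Hence
$\|f^j\|=\|\Pi^j\tilde\by\|\le C\|\beta\|/\sqrt{1+j}$ on $\partial\cG$, and so on every $\DD_k$.
Taking $j=0$ shows that $\tilde R$ is bounded. Letting $j\to\infty$ shows that it is a norm limit of operators of finite rank.
\end{proof}

\bigskip

{\large\bf 4. Solvability of the main equation}

\bigskip

Consider the fundamental matrices
$$
\cE:=\begin{pmatrix}\vv&S\\ \vv'&S'\end{pmatrix},\qquad
\cF:=\begin{pmatrix}\vv&\Phi\\ \vv'&\Phi'\end{pmatrix}=\cE\begin{pmatrix}I&M\\0&I\end{pmatrix}.
$$
Both $\cE$ and $\cE^{-1}$ are entire in $\rho$, since $\det\cE=1$. By \eqref{wron},
$$
\cF^{-1}=\begin{pmatrix}{\Phi^*}'&-\Phi^*\\-{\vv^*}'&\vv^*\end{pmatrix},
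$$
so $\bw$ is the second block row of $\cF^{-1}$, and hence of $\cE^{-1}$. For $\cP:=\cF\tilde\cF^{-1}$ this gives
\begin{equation}\label{P}
\cP=\cE\tilde\cE^{-1}+\by\hat M\tilde\bw,\qquad \cP\tilde\by=\cE\tilde\cE^{-1}\tilde\by=\by .
\end{equation}
In the products $\cF\tilde\cF^{-1}$ and $\tilde\cF\cF^{-1}$, the exponential factors of Lemma~\ref{lem:asympt} and
\eqref{estPhi} cancel. Therefore
\begin{equation}\label{estP}
\cP^{\pm1}=\begin{pmatrix}O(1)&O(\rho^{-1})\\O(\rho)&O(1)\end{pmatrix},\qquad\rho\in\cG .
\end{equation}
We shall use Liouville's theorem in the following form: an entire block row that is $(O(1),O(\rho^{-1}))$ on $\cG$
equals $(c,0)$ for a constant row $c$.

\begin{lem}\label{lem:key}
Let $\beta\in\cB$ and let $c$ be a constant row. Then $\beta(I+\tilde R)=c\tilde\psi$ if and only if $\beta=d\psi$ and
$c=d\Omega$ for some constant row $d$. Moreover, for every row $d$,
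\begin{equation}\label{ident}
\la(d\psi)=d\Lambda,\qquad d\vv(x,\rho)+f_{d\psi}(\rho)=d\Omega\tilde\vv(x,\rho).
\end{equation}
\end{lem}

\begin{proof}
1. Let $\beta=d\psi$. By \eqref{P}, the row $(d,0)\cP$ has the same principal parts as $\Pi_\beta$.
So \eqref{Pi}, \eqref{estP} and Liouville's theorem give a constant row $c_0$ with
\begin{equation}\label{X}
(d,0)\cP=(c_0,0)+\Pi_\beta .
\end{equation}
Multiplying by $\tilde\by$, we get $d\vv=c_0\tilde\vv-f_\beta$. By \eqref{Pi}, this reads
$$
d\vv=(c_0+o(1))\tilde\vv+(\la(\beta)+o(1))\tilde\vv'/\rho .
$$
If $x>0$, let $\rho\to\mp i\infty$. Lemma~\ref{lem:asympt} yields $dP_\mp=(c_0\pm i\la(\beta))\tilde P_\mp$.
In view of \eqref{Omega}, this means that $c_0=d\Omega$ and $\la(\beta)=d\Lambda$.
If $x=0$, then by \eqref{P} the first block row of $\cP$ is $(I+O(\rho^{-1}),O(\rho^{-2}))$. So $c_0=d$ and
$\la(\beta)=0$, which is the same conclusion. This proves \eqref{ident} and the ``if'' part.

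2. Let $\beta(I+\tilde R)=c\tilde\psi$. Put $X:=(c,0)+\Pi_\beta$ and $f:=X\tilde\by=c\tilde\vv-f_\beta$.
The function $f$ is entire, and the equation says that $\beta=[f]$. Hence $X_0:=X-f\hat M\tilde\bw$ is entire.
Also $X_0\tilde\by=f$, because $\tilde\bw\tilde\by=0$. By \eqref{P},
$$
X_0\tilde\cE\cE^{-1}\cP=X_0+X_0\tilde\by\hat M\tilde\bw=X .
$$
Thus $X\cP^{-1}=X_0\tilde\cE\cE^{-1}$ is entire. By \eqref{Pi} and \eqref{estP}, it is $(O(1),O(\rho^{-1}))$ on $\cG$,
so it equals $(d,0)$ for a constant row $d$. Then $f=(d,0)\cP\tilde\by=d\vv$, and $\beta=d\psi$.
Comparing $X=(d,0)\cP$ with \eqref{X}, we get $c=c_0=d\Omega$.
\end{proof}

\begin{thm}[{\cite[Theorems 2 and 3]{B16}}]\label{thm:main}
Let $x\in[0,\pi]$. The solutions $\beta\in\cB$ of $\beta(I+\tilde R(x))=0$ form a space of dimension $m-\rank\Omega(x)$.
If $\det\Omega(x)\ne0$, then $I+\tilde R(x)$ has a bounded inverse, and the only solution of the main equation
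$$
z(x)(I+\tilde R(x))=\tilde\psi(x)
$$
is $z(x)=\Omega^{-1}(x)\psi(x)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:key}, the homogeneous solutions are the families $d\psi$ with $d\Omega=0$.
If such a family vanishes, then $d\Lambda=\la(d\psi)=0$, so $dT=0$ and $d=0$. This gives the dimension.
If $\det\Omega\ne0$, the bounded inverse exists because $\tilde R$ is compact, and Lemma~\ref{lem:key} identifies the rows of $z$.
\end{proof}

One more term removes the condition on $\Omega$.

\begin{thm}\label{thm:all}
For every $x\in[0,\pi]$, the operator on the left-hand side of
\begin{equation}\label{new}
u(x)(I+\tilde R(x))+i\la(u(x))\tilde\psi(x)=\tilde\psi(x)
\end{equation}
has a bounded inverse, and the only solution of \eqref{new} is $u(x)=T^{-1}(x)\psi(x)$.
\end{thm}

\begin{proof}
Let $e$ be a constant row, and apply Lemma~\ref{lem:key} with $c=e-i\la(\beta)$. The equation
$\beta(I+\tilde R)+i\la(\beta)\tilde\psi=e\tilde\psi$ holds if and only if $\beta=d\psi$ with $d\Omega=e-id\Lambda$,
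that is, with $d=eT^{-1}$. For $e=0$ we get injectivity, and the Fredholm alternative gives the bounded inverse.
Taking for $e$ the rows of $I$, we get $u=T^{-1}\psi$.
\end{proof}

\bigskip

{\large\bf 5. Algorithm for the recovery}

\bigskip

{\bf Algorithm 1.} The input is the spectral data of $L$.
\begin{enumerate}
\item Form $M$ as the sum of its principal parts. Find $h_1$ and then $A$ from \eqref{M0} and
$$
(I+h_1)^{-1}=-\lim_{t\to+\infty}tM(it),\qquad iM_0(i)=\lim_{n\to\infty}(n+i)M(n+i).
$$
\item Define $\tilde L$ as follows: $\tilde h_1=h_1$, $\tilde Q_1$ is a constant anti-Hermitian matrix with
$e^{2\pi\tilde Q_1}=A\kappa^{-1}$, and the other coefficients are zero.
\item Solve \eqref{new} for $x\in[0,\pi]$, and put $\Gamma:=\tilde P_-^{-1}(I-2i\la(u))\tilde P_+$.
\item Solve the linear Cauchy problem $P_-'=-\frac12P_-\Gamma'\Gamma^{-1}$, $P_-(0)=I$. Put
$$
Q_1=-P_-'P_-^{-1},\qquad \vv=P_-\tilde P_-^{-1}\bigl((I-i\la(u))\tilde\vv-f_u\bigr).
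$$
\item Find $Q_0=-\vv''\vv^{-1}-\rho^2I-2i\rho Q_1$ and $h_0=-\vv'(0,0)$. Compute $S$ and $\Phi=S+\vv M$, and find
$H_1,H_0$ from $i\rho H_1+H_0=-\Phi'(\pi,\rho)\Phi^{-1}(\pi,\rho)$ at two values of $\rho$ outside the spectrum.
\end{enumerate}

\begin{thm}
Algorithm 1 solves Inverse Problem 1 on the whole interval $[0,\pi]$.
\end{thm}

\begin{proof}
Let $\DD_k$ and $\cG$ be as in Section 3, with $\tilde L=L$. By (iii), the principal parts of $M$ in $\DD_k$ are
$O\bigl((1+|k|)^{-1}\dist(\rho,\DD_k)^{-1}\bigr)$ on $\cG$. As in \eqref{tail}, their sum converges and tends to zero
as $\rho\to\infty$ in $\cG$. So does $M$, and the two functions coincide by Liouville's theorem.
The limits in step 1 follow from \eqref{estPhi} and \eqref{M0}, since $\rho M_0(\rho)$ is $1$-periodic.

The matrix $\tilde Q_1$ in step 2 exists because $A\kappa^{-1}$ is unitary. We have
$\tilde A=e^{2\pi\tilde Q_1}\kappa=A$, so the model is admissible.

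By Theorem~\ref{thm:all} and \eqref{ident}, $\la(u)=T^{-1}\Lambda$. Hence $I-2i\la(u)=T^{-1}(\Omega-i\Lambda)$,
and \eqref{Omega} gives $\Gamma=P_-^{-1}P_+$. Then $\Gamma'\Gamma^{-1}=2P_-^{-1}Q_1P_-$, so $P_-$ solves the Cauchy
problem in step 4. The formula for $\vv$ is \eqref{ident} applied to the rows of $T^{-1}$, since $T^{-1}\Omega=I-i\la(u)$.

Step 5 restates \eqref{eqv} and the boundary conditions. The inverses in it exist. Indeed, for each $x$,
Lemma~\ref{lem:asympt} shows that $\vv(\cdot,it)$ is invertible at $x$, and hence near $x$, if $t$ is large.
Also $\Phi(\pi,\rho)=\chi(\pi)\Delta^{-1}(\rho)$.
\end{proof}

\begin{remark}
The termination of the stepwise procedure \cite[Theorem 4]{B16} is no longer needed, but it also follows.
If $\tilde Q_1=Q_1$ on $[0,\xi]$, then $\Omega(\xi)=I$, and \eqref{Omega} gives $\|\Omega'\|\le\|Q_1\|+\|\tilde Q_1\|$.
The potentials $\tilde Q_1$ used in that procedure are uniformly bounded. So, by Theorem~\ref{thm:main}, each step
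either reaches $\pi$ or advances by at least a fixed length.
\end{remark}

\begin{thebibliography}{99}

\bibitem{GG81}
Gasymov M.G., Guseinov G.Sh. Determination of a diffusion operator from spectral data,
Dokl. Akad. Nauk Azerb. SSR 37 (1981), no.~2, 19--23.

\bibitem{HP12}
Hryniv R., Pronska N. Inverse spectral problems for energy-dependent Sturm--Liouville equations,
Inverse Problems 28 (2012), 085008.

\bibitem{BY12}
Buterin S.A., Yurko V.A. Inverse problems for second-order differential pencils with Dirichlet boundary conditions,
J. Inverse Ill-Posed Probl. 20 (2012), 855--881.

\bibitem{BG21}
Bondarenko N.P., Gaidel A.V. Solvability and stability of the inverse problem for the quadratic differential pencil,
Mathematics 9 (2021); arXiv:2103.09802.

\bibitem{FY01}
Freiling G., Yurko V. Inverse Sturm--Liouville Problems and Their Applications,
Nova Science Publishers, Huntington, NY, 2001.

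\bibitem{B13}
Bondarenko N.P. An inverse problem for the matrix quadratic pencil on a finite interval,
Eurasian Math. J. 4 (2013), no.~3, 20--31.

\bibitem{BF14}
Bondarenko N., Freiling G. An inverse problem for the quadratic pencil of non-self-adjoint matrix operators on the half-line,
J. Inverse Ill-Posed Probl. 22 (2014); arXiv:1301.2764.

\bibitem{B16}
Bondarenko N. Recovery of the matrix quadratic differential pencil from the spectral data,
J. Inverse Ill-Posed Probl. 24 (2016); arXiv:1509.06234. Numbering refers to the arXiv version.

\bibitem{Atk64}
Atkinson F.V. Discrete and Continuous Boundary Problems, Academic Press, New York, 1964.

\bibitem{BC84}
Beals R., Coifman R.R. Scattering and inverse scattering for first order systems,
Comm. Pure Appl. Math. 37 (1984), 39--90.

\bibitem{SS96}
Sattinger D.H., Szmigielski J. A Riemann--Hilbert problem for an energy dependent Schr\"odinger operator,
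Inverse Problems 12 (1996); arXiv:solv-int/9712013.

\bibitem{GS71}
Gohberg I.C., Sigal E.I. An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e,
Math. USSR-Sb. 13 (1971), 603--625.

\end{thebibliography}

\end{document}
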